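\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\pl}{\mathrm{pl}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of Weyl's law for cusp forms of any $K_\infty$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Weyl's law for cusp forms of any Archimedean type on the congruence quotients of a split adjoint group over $\Q$. The main step is that a generic plane wave of high frequency, cut off to a small ball, is almost cuspidal. Its infinitesimal character is confined to a window of bounded size, and inside such a window the Satake parameters of the non-cuspidal spectrum at two primes lie in a set of Plancherel measure zero. Bessel's inequality then counts the cusp forms. No trace formula, Paley--Wiener theorem, multiplier or Eisenstein series is used.
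\end{abstract}

\maketitle

\subsection*{Mathematics Subject Classification} Primary 11F72, Secondary 22E55, 58J50.

\section{Introduction}

In this note we reprove, by a more elementary method, the theorem of Maiti \cite{Ma} which extends the Weyl law of Lindenstrauss and Venkatesh \cite{LV} to all $K_\infty$-types.

Let $\bG$ be a split adjoint semisimple group over $\Q$ and $K_\infty\subset\bG(\R)$ a maximal compact subgroup. We give $X=\bG(\R)/K_\infty$ the metric of the Killing form and put $d=\dim X$. A unitary representation $(\tau,V_\tau)$ of $K_\infty$ of finite dimension $d_\tau$ defines a Hermitian bundle on $X$. Its \emph{sections} are the functions $f:\bG(\R)\to V_\tau$ with $f(gk)=\tau(k)^{-1}f(g)$, and minus the Casimir element acts on them as an elliptic operator $\Delta_\tau$. Let $\Gamma\subset\bG(\Q)$ be arithmetic. A $\Gamma$-invariant section $f$ is \emph{cuspidal} if
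\[
\int_{(\Gamma\cap U(\R))\backslash U(\R)}f(ug)\,du=0
\]
whenever $U$ is the unipotent radical of a proper rational parabolic subgroup. On the square integrable cuspidal sections $\Delta_\tau$ has discrete spectrum. We write $N^\Gamma_\cusp(T,\tau)$ for the number of its eigenvalues $\le T$, with multiplicity, and we put
\[
c_d=\frac{1}{(4\pi)^{d/2}\,\Gamma(d/2+1)}.
\]

Selberg found the asymptotics of this function for congruence subgroups of $SL_2(\Z)$ and trivial $\tau$, and Sarnak \cite{Sa} conjectured that Weyl's law holds for congruence subgroups in general. Donnelly \cite{Do} proved the sharp upper bound, with no congruence condition, so the problem is to produce enough cusp forms. This was done by Miller \cite{Mi} for $SL_3(\Z)$ and trivial $\tau$, and by M\"uller \cite{Mu1} for $SL_n$ and all $\tau$. M\"uller later treated further groups, including the quasi-split classical ones, by Arthur's trace formula and properties of automorphic $L$-functions \cite{Mu2}.

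Lindenstrauss and Venkatesh \cite{LV} settled the case of trivial $\tau$ for every $\bG$. They observed that the parameters of the non-cuspidal spectrum at different places are related, and they used the spherical Paley--Wiener theorem to turn these relations into convolution operators with cuspidal image. Maiti \cite{Ma} follows this plan for general $\tau$. He needs Arthur's Paley--Wiener and multiplier theorems, the Bernstein center, Harish-Chandra's Plancherel formula for the group, and bounds for Eisenstein integrals. We prove the following statement without them.

\begin{theorem*}
Let $\Gamma\subset\bG(\Q)$ be a congruence subgroup or, more generally, an arithmetic subgroup containing the image of a congruence subgroup of the simply connected cover of $\bG$. Then, for every $\tau$,
\begin{equation}\label{eq:weyl}
N^\Gamma_\cusp(T,\tau)\sim c_d\,d_\tau\vol(\Gamma\backslash X)\,T^{d/2}\qquad(T\to\infty).
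\end{equation}
\end{theorem*}

Here $\vol(\Gamma\backslash X)=\vol(\Gamma\backslash\bG(\R))$ if $K_\infty$ has mass one. Torsion in $\Gamma$ is allowed. The introduction of \cite{Ma} speaks of arithmetic subgroups, but the theorem is proved there for congruence subgroups \cite[\S\S2.2, 9]{Ma}, and all of these are covered above. If $\bG$ has no factor $PGL_2$, then every arithmetic subgroup is covered, by the congruence subgroup property \cite{Mat}. We make no claim for non-congruence subgroups of the modular group, where Weyl's law itself is in doubt \cite{PS}.

The idea is already visible for the modular surface. The Eisenstein series with spectral parameter $s$ has Hecke eigenvalues $(2\cos(s\log p),\,2\cos(s\log q))$ at two primes $p,q$. These points are dense in the square $[-2,2]^2$, but if $s$ stays in an interval of bounded length they only trace an arc. Now cut off a plane wave of frequency $R$ to a fixed small ball. By Leibniz's rule its spectral measure is concentrated on $s=R+O(1)$. By integration by parts, if its direction is generic, its Hecke eigenvalues at $p$ and $q$ equidistribute for a measure which has a density on the square. An arc has measure zero, so the wave is almost cuspidal. The type $\tau$ enters only through the cutoff, which has no effect on either step.

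The relation between the places is the idea of \cite{LV}. The closest work to our use of it is that of Finis and Lapid \cite{FL}. They show that the non-cuspidal spherical spectrum is negligible, with a power saving, by localizing the Archimedean parameter and inserting Hecke operators at many primes into Arthur's trace formula. Counting eigenvalues by testing against plane waves is also a known device; see \cite{Kr,St}. What we add is the almost cuspidality of individual waves. Apart from structure theory and the spectral theorem, we quote the isomorphisms of Harish-Chandra and Satake, the \emph{scalar spherical} Plancherel theorems, and Donnelly's upper bound. These are among the tools which \cite{LV} already requires for trivial $\tau$.

Sections 2 and 3 fix notation and state the quoted results. Section 4 locates the non-cuspidal spectrum. Sections 5 and 6 describe the spectral measure of a wave at $\infty$ and at $p,q$. Section 7 deduces that the wave is almost cuspidal, and Section 8 does the counting.

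\section{Preliminaries}

\subsection{Parabolic subgroups}
Let $G$ be the simply connected cover of $\bG$, with its Chevalley structure over $\Z$. Let $B=AU_0$ be the standard Borel subgroup, where $A$ is a split maximal torus of rank $r$, and let $W$ be the Weyl group. Put $\af=\operatorname{Lie}A(\R)=X_*(A)\otimes\R$. Let $\af_+^*$ be the open positive chamber and $\rho$ the half sum of the positive roots.

The group $G(\R)$ and the preimage $K$ of $K_\infty$ in it are connected, and $X=G(\R)/K$. We regard sections as functions on $G(\R)$. After conjugating $K_\infty$ we may assume that its Cartan involution is $-1$ on $\af$. Define $H:X\to\af$ by $H(u\exp(a)K)=a$ for $u\in U_0(\R)$ and $a\in\af$.

For each maximal parabolic subgroup $P=MU$ with $P\supset B$ and $M\supset A$, choose a nonzero cocharacter $\varpi_P\in X_*(A)$ which is central in $M$. Let $\Lambda$ be the finite set of all $W$-conjugates of the $\varpi_P$.

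\subsection{Congruence subgroup}
Choose $N\ge3$ such that the principal congruence subgroup $\Gamma'\subset G(\Z)$ of level $N$ maps into $\Gamma$. Since $\Gamma'$ is torsion free, it is identified with a subgroup of $\Gamma$, of finite index $n$. Put $Y=\Gamma'\backslash X$. Let $\cL$ be the Hilbert space of square integrable sections over $Y$, and $\Pi_R$ the orthogonal projection onto the span of the cuspidal eigensections of eigenvalue $\le R^2$. Donnelly's theorem \cite[Theorem 9.1]{Do} states that
\begin{equation}\label{eq:donnelly}
\limsup_{R\to\infty}R^{-d}\rank\Pi_R\le c_d\,d_\tau\vol(Y).
\end{equation}

Let $K_f$ be the kernel of $G(\widehat\Z)\to G(\Z/N\Z)$. Strong approximation gives
\[
\Gamma'\backslash G(\R)=G(\Q)\backslash G(\A)/K_f .
\]
A section $f$ over $Y$ is cuspidal if and only if the constant terms
\[
f_P(g)=\int_{U(\Q)\backslash U(\A)}f(ug)\,du
\]
vanish for the maximal parabolic subgroups $P\supset B$; see \cite[\S4.4]{BJ}. We fix two distinct primes $p,q\equiv1\pmod N$.

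\subsection{Spectral parameters}
Let $\mathcal Z$ be the center of the complexified enveloping algebra of $G(\R)$. The \emph{plane waves}
\[
e_{\lambda,b}(x)=e^{(i\lambda+\rho)(H(b^{-1}x))}\qquad(\lambda\in\af_\CC^*,\ b\in K)
\]
satisfy $ze_{\lambda,b}=\hat z(\lambda)e_{\lambda,b}$ for $z\in\mathcal Z$. As $G$ is split, $z\mapsto\hat z$ is Harish-Chandra's isomorphism of $\mathcal Z$ onto the $W$-invariant polynomials on $\af^*_\CC$. The order of $z$ is the degree of $\hat z$, and $z$ is symmetric if $\hat z$ is real on $\af^*$. Choose real homogeneous basic invariants $I_1,\dots,I_r$, of degrees $d_j$, with $I_1(\lambda)=(\lambda,\lambda)$. Define $z_j$ by $\hat z_j=I_j$, so that $\Delta_\tau=z_1+|\rho|^2$. The map $I=(I_1,\dots,I_r)$ identifies $\af_\CC^*/W$ with $\CC^r$, and its Jacobian does not vanish on $\af_+^*$.

For $\ell\in\{p,q\}$ let $\mathcal H_\ell$ be the spherical Hecke algebra of $G(\Q_\ell)$, where $\vol G(\Z_\ell)=1$. Put $\widehat A=\operatorname{Hom}(X_*(A),\CC^\times)$. For $\theta_\ell\in\widehat A$, an element $h\in\mathcal H_\ell$ acts on the function
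\[
u\,\omega(\ell)\,k\longmapsto\delta_B(\omega(\ell))^{1/2}\,\theta_\ell(\omega)\qquad(u\in U_0(\Q_\ell),\ \omega\in X_*(A),\ k\in G(\Z_\ell))
\]
by a scalar $\hat h(\theta_\ell)$. This is Satake's isomorphism $\mathcal H_\ell\cong\CC[\widehat A]^W$ \cite[\S4]{Ca}. Put $\mathcal H=\mathcal H_p\otimes\mathcal H_q$. Let $\Theta$ be the set of $\theta=(\theta_p,\theta_q)\in(\widehat A/W)^2$ such that $\widehat{h^*}(\theta)=\overline{\hat h(\theta)}$ and $|\hat h(\theta)|\le\|h\|_1$ for all $h\in\mathcal H$. It is compact, and the functions $\hat h$ are dense in $C(\Theta)$ by the Stone--Weierstrass theorem. We put
\[
\mathcal A=\mathcal Z\otimes\mathcal H,\qquad\mathfrak X=(\af_\CC^*/W)\times\Theta,
\]
so that each $a\in\mathcal A$ has a transform $\hat a$, a continuous function on $\mathfrak X$.

The $z_j$ are essentially self-adjoint on the smooth vectors of any unitary representation of $G(\R)$ \cite{NS}. Their spectral projections commute with the representation and with its commutant, hence with each other and with the Hecke operators. The spectral theorem therefore gives a projection valued measure $E$ on $\mathfrak X$ such that $a\in\mathcal A$ acts in $\cL$ as $\int\hat a\,dE$. The \emph{spectral measure} of $v\in\cL$ is $\|E(\cdot)v\|^2$.

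\section{Plancherel measures}

\subsection{Real case}
Let $db$ be the probability Haar measure of $K$. Helgason's Plancherel formula \cite[Ch.~III, \S1]{He2} states that for scalar functions $F\in C_c^\infty(X)$
\begin{equation}\label{eq:helgason}
\int_X|F|^2\,dx=\int_{\af_+^*}\int_K\Big|\int_XF\,\overline{e_{\lambda,b}}\,dx\Big|^2db\;\beta(\lambda)\,d\lambda,
\end{equation}
where $\beta$ is a constant multiple of $|\mathbf c(\lambda)|^{-2}$. We have
\begin{equation}\label{eq:beta}
\beta(\lambda)\ll(1+|\lambda|)^{d-r},\qquad\int_{\lambda\in\af_+^*,\,|\lambda|<R}\beta(\lambda)\,d\lambda\sim c_dR^d .
\end{equation}
The bound is in \cite[Ch.~IV, \S7]{He1}. The asymptotic follows from Karamata's theorem, because $\int_{\af_+^*} e^{-t(|\lambda|^2+|\rho|^2)}\beta(\lambda)\,d\lambda$ is the diagonal value of the scalar heat kernel of $X$, which is asymptotic to $(4\pi t)^{-d/2}$ as $t\to0$. For real $\lambda$ the function $|e_{\lambda,b}|^2$ is the Poisson kernel. It is independent of $\lambda$, and
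\begin{equation}\label{eq:poisson}
\int_K|e_{\lambda,b}(x)|^2\,db=1 .
\end{equation}

\subsection{The $p$-adic case}
Let $\TT$ be the unit circle and $\widehat A_c=\operatorname{Hom}(X_*(A),\TT)$. By Macdonald's theorem \cite[Ch.~V]{Mac} there is a probability measure $\mu_\pl$ on $\Theta$ with
\begin{equation}\label{eq:macdonald}
h(1)=\int_\Theta\hat h\,d\mu_\pl\qquad(h\in\mathcal H),
\end{equation}
and $\mu_\pl$ is the image of an absolutely continuous measure on the compact torus $\widehat A_c\times\widehat A_c$.

\section{Condition for cuspidality}

Let $\Sigma\subset\mathfrak X$ be the closed set of all $(\lambda,\theta_p,\theta_q)$ for which
\begin{equation}\label{eq:sigma}
p^{-is}\in\theta_p(\Lambda)\quad\text{and}\quad q^{-is}\in\theta_q(\Lambda)\qquad\text{for some }s\in\lambda(\Lambda).
\end{equation}
This is well defined because $\Lambda$ is $W$-stable. It is important that the same $s$ occurs at both primes.

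\begin{lemma}\label{lem:eigen}
Let $\chi\in\mathfrak X\setminus\Sigma$, and let $f$ be a smooth section over $Y$, of arbitrary growth, with $af=\hat a(\chi)f$ for all $a\in\mathcal A$. Then $f$ is cuspidal.
\end{lemma}

\begin{proof}
Write $\chi=(\lambda,\theta_p,\theta_q)$. Suppose that $f_P\ne0$ for a maximal $P=MU\supset B$, and put $\varpi=\varpi_P$. Let $\mathcal F$ be the space of smooth functions $F:M(\Q)U(\A)\backslash G(\A)/K_f\to V_\tau$ on which $\mathcal A$ acts by $\chi$. It contains $f_P$. The ideles act on $\mathcal F$ by
\[
(L_xF)(g)=\delta_P(\varpi(x))^{-1/2}F(\varpi(x)g).
\]
This action is trivial on $\Q^\times$. It is also trivial on the units $x\in\widehat\Z^\times$ with $x\equiv1\pmod N$: indeed $G(\A)=U(\A)M(\A)KG(\widehat\Z)$, while $\varpi(x)$ centralizes $M(\A)$ and lies in the normal subgroup $K_f$ of $G(\widehat\Z)$. Let $D=\frac{d}{dt}L_{e^t}|_{t=0}$, with $e^t$ at the real place. For $\ell\in\{p,q\}$ let $S_\ell$ be the action of the element $\ell\in\Q_\ell^\times$. We claim that on $\mathcal F$
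\begin{equation}\label{eq:charpoly}
\prod_{\omega\in\Lambda}\big(D-i\lambda(\omega)\big)=0,\qquad\prod_{\omega\in\Lambda}\big(S_\ell-\theta_\ell(\omega)\big)=0 .
\end{equation}

For $g\in G(\A)$ with $g_p=g_q=1$, put $F_g(m)=\delta_P(m)^{-1/2}F(mg)$, where $m\in M(\R\times\Q_p\times\Q_q)$. These functions determine $F$. Let $\mathcal A^M$ be the analogue of $\mathcal A$ for $M$. The Harish-Chandra and Satake maps of $G$ factor through those of $M$; that is, since $F$ is left $U(\A)$-invariant, $(aF)_g=a^MF_g$, where $a^M\in\mathcal A^M$ has the same transform as $a$. As $\varpi$ is central in $M$, the operators $D$ and $S_\ell$ act on $F_g$ through the elements of $\mathcal A^M$ with transforms $\lambda'\mapsto i\lambda'(\varpi)$ and $\theta'_\ell\mapsto\theta'_\ell(\varpi)$. Now expand
\[
\prod_{\omega\in\Lambda}\big(y-i\lambda'(\omega)\big)=\sum_j\hat a_j(\lambda')\,y^j,\qquad a_j\in\mathcal Z.
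\]
Then $\sum_ja_jD^j$ acts on $F_g$ through an element of $\mathcal A^M$ whose transform vanishes, because $\varpi\in\Lambda$. This element is therefore zero. As $a_j$ acts on $\mathcal F$ by $\hat a_j(\lambda)$, we get the first identity in \eqref{eq:charpoly}. The second follows in the same way from $\prod_\omega(y-\theta'_\ell(\omega))$.

By the first identity there is a nonzero $F\in\mathcal F$ with $DF=isF$ for some $s\in\lambda(\Lambda)$. Thus $L_{e^t}F=e^{ist}F$. The principal idele $\ell$ is the product of $\ell\in\R^\times$, of $\ell\in\Q_\ell^\times$, and of a unit congruent to $1$ modulo $N$. Hence $S_\ell F=\ell^{-is}F$. The second identity gives $\ell^{-is}\in\theta_\ell(\Lambda)$ for $\ell=p,q$. So $\chi\in\Sigma$, a contradiction.
\end{proof}

We pass to $\cL$ by the classical expansion in generalized eigenfunctions \cite{Be}. We include the argument.

\begin{lemma}\label{lem:cusp}
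The range of $E(\mathfrak X\setminus\Sigma)$ consists of cuspidal sections.
\end{lemma}

\begin{proof}
The cuspidal subspace is closed, so it suffices to treat $v\in\cL$ whose spectral measure $\nu$ has compact support disjoint from $\Sigma$. Consider the isometry $J:L^2(\nu)\to\cL$ given by $J\alpha=(\int\alpha\,dE)v$. We have $aJ\alpha=J(\hat a\alpha)$ for $a\in\mathcal A$. In particular every $\Delta_\tau^kJ$ is bounded. By elliptic regularity, $\sup_\Omega|J\alpha|\ll_\Omega\|\alpha\|$ for each compact $\Omega\subset Y$. Hence $J$ followed by restriction to $\Omega$ is a Hilbert--Schmidt operator. So there is a measurable family of sections $f_\chi$ over $Y$ with
\[
J\alpha=\int\alpha(\chi)f_\chi\,d\nu(\chi),\qquad\int\|f_\chi\|^2_{L^2(\Omega)}\,d\nu(\chi)<\infty\quad\text{for all }\Omega .
\]
Pair the identity $aJ\alpha=J(\hat a\alpha)$ with a smooth compactly supported section $\phi$. Since $\alpha$ is arbitrary, $\langle f_\chi,a^*\phi\rangle=\hat a(\chi)\langle f_\chi,\phi\rangle$ for almost all $\chi$. Let $a$ run over a finite set of generators and $\phi$ over a countable dense set. We find that, for almost all $\chi$, the equations $af_\chi=\hat a(\chi)f_\chi$ hold in the sense of distributions. Such an $f_\chi$ is smooth by ellipticity and cuspidal by Lemma \ref{lem:eigen}. Constant terms are integrals over compact sets, so $v=\int f_\chi\,d\nu$ is cuspidal by Fubini's theorem.
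\end{proof}

\section{Test sections}

Call a smooth compactly supported section $\varphi$ over $X$ \emph{small} if the translates of its support by the elements of $\Gamma$ are pairwise disjoint. Write $(\gamma\cdot\varphi)(g)=\varphi(\gamma^{-1}g)$. For small $\varphi$, $\lambda\in\af_+^*$ and $b\in K$ we put
\[
v(\varphi,\lambda,b)=\sum_{\gamma\in\Gamma'}\gamma\cdot(e_{\lambda,b}\,\varphi)\in\cL .
\]
Its norm is $\|e_{\lambda,b}\,\varphi\|_{L^2(X)}$, which does not depend on $\lambda$.

In Sections 5--7 we fix a small $\varphi$, a point $\eta\in\af_+^*$ and $b\in K$, and all constants may depend on them. For $R\ge1$ put $v_R=v(\varphi,R\eta,b)$. Let $\nu_R$ be the spectral measure of $v_R$, and $m_0=\|v_R\|^2$ its total mass.

\begin{lemma}\label{lem:window}
For every $\epsilon>0$ there is a constant $C$ such that, for all large $R$,
\[
\nu_R\big\{(\lambda,\theta):\dist(W\lambda,R\eta)>C\big\}\le\epsilon .
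\]
\end{lemma}

\begin{proof}
Expand $z_j(e_{R\eta,b}\,\varphi)$ on $G(\R)$ by Leibniz's rule. The terms in which $\varphi$ is not differentiated add up to $I_j(R\eta)\,e_{R\eta,b}\,\varphi$. In every other term at most $d_j-1$ derivatives fall on $e_{R\eta,b}$. Therefore $\|(z_j-I_j(R\eta))v_R\|\ll R^{d_j-1}$. By homogeneity of the $I_j$ this says that
\[
\int|I(\lambda/R)-I(\eta)|^2\,d\nu_R\ll R^{-2}.
\]
By Chebyshev's inequality, $|I(\lambda/R)-I(\eta)|\ll_\epsilon R^{-1}$ outside a set of measure at most $\epsilon$. The map $I$ has a holomorphic local inverse at $\eta$, and its fibers are the $W$-orbits. So for large $R$ this bound implies $\dist(W\lambda/R,\eta)\ll_\epsilon R^{-1}$.
\end{proof}

\section{Bounds for the non-trivial terms}

Call $b\in K$ \emph{generic} if $bB(\R)b^{-1}$ contains no non-central element of $G(\Q)$. Almost every $b$ is generic. Indeed, for a non-central $\gamma$ the condition $b^{-1}\gamma b\in B(\R)$ defines a real analytic subset of the connected group $K$. It is a proper subset, because $G(\R)=KB(\R)$ and the intersection of all conjugates of $B(\R)$ is the center. It therefore has measure zero, and $G(\Q)$ is countable.

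Let $\bar\nu_R$ be the image of $\nu_R$ in $\Theta$.

\begin{lemma}\label{lem:hecke}
If $b$ is generic, then $\bar\nu_R\to m_0\,\mu_\pl$ weakly as $R\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:macdonald} and the density of the $\hat h$ in $C(\Theta)$, it suffices to show that $\langle hv_R,v_R\rangle\to m_0h(1)$ for each $h\in\mathcal H$. Extend $h$ to $G(\A_f)$ by the characteristic function of the part of $K_f$ away from $p,q$. Put $\phi_R=e_{R\eta,b}\,\varphi$. Adelically $v_R(g)=\sum_{\gamma\in G(\Q)}\phi_R(\gamma g_\infty)\mathbf 1_{K_f}(\gamma g_f)$, and unfolding gives
\[
\langle hv_R,v_R\rangle=\sum_{\gamma\in G(\Q)}h(\gamma)\int_X\langle\gamma\cdot\phi_R,\phi_R\rangle_{V_\tau}\,dx .
\]
Since $G(\Q)$ is discrete in $G(\A)$, the sum may be restricted to a finite set independent of $R$. The identity contributes $m_0h(1)$. A central $\gamma$ has finite order and lies in $G(\Z)$; if $h(\gamma)\neq0$ it lies in $\Gamma'$, so it is the identity.

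For non-central $\gamma$ the integral has the form
\begin{equation}\label{eq:osc}
\int_Xe^{iR(\psi(\gamma^{-1}x)-\psi(x))}a_\gamma(x)\,dx,\qquad\psi(x)=\eta(H(b^{-1}x)),
\end{equation}
where $a_\gamma\in C_c^\infty(X)$ does not depend on $R$. Let $H_\eta\in\af$ be dual to $\eta$. The gradient lines of $\psi$ are the geodesics $t\mapsto bu\exp(a+tH_\eta)K$, with $u\in U_0(\R)$ and $a\in\af$. As $\eta\in\af_+^*$, they all tend to a single point $\xi$ of the visual boundary of $X$, whose stabilizer is $bB(\R)b^{-1}$ \cite[\S2.17]{Eb}. The gradient lines of $\psi\circ\gamma^{-1}$ tend to $\gamma\xi$, and $\gamma\xi\ne\xi$ because $b$ is generic. So the two gradients differ at every point. The phase in \eqref{eq:osc} thus has no critical point, and one integration by parts shows that the integral is $O(R^{-1})$.
\end{proof}

\section{An approximation lemma}

\begin{lemma}\label{lem:approx}
If $b$ is generic and $|\eta|<1$, then $\|v_R-\Pi_Rv_R\|\to0$ as $R\to\infty$.
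\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and take $C$ from Lemma \ref{lem:window}. Let $\mathfrak X_R\subset\mathfrak X$ be the window $\dist(W\lambda,R\eta)\le C$. For large $R$ we have $\big|(\lambda,\lambda)+|\rho|^2\big|\le R^2$ on $\mathfrak X_R$. By Lemma \ref{lem:cusp}, the range of $E(\mathfrak X_R\setminus\Sigma)$ then lies in that of $\Pi_R$. Hence
\begin{equation}\label{eq:defect}
\|v_R-\Pi_Rv_R\|^2\le\epsilon+\nu_R(\mathfrak X_R\cap\Sigma).
\end{equation}

Put $C'=C\max_{\omega\in\Lambda}|\omega|$. For $\zeta=(\zeta_p,\zeta_q)\in\TT^2$ let $Z_\zeta$ be the set of $\theta\in\Theta$ such that
\[
\zeta_p\,p^{-i\sigma}\in\theta_p(\Lambda)\quad\text{and}\quad\zeta_q\,q^{-i\sigma}\in\theta_q(\Lambda)\qquad\text{for some }\sigma\in\CC,\ |\sigma|\le C'.
\]
If $(\lambda,\theta)\in\mathfrak X_R\cap\Sigma$, the number $s$ in \eqref{eq:sigma} is within $C'$ of one of the real numbers $t\in R\eta(\Lambda)$, and so $\theta\in Z_{(p^{-it},q^{-it})}$. Therefore
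\begin{equation}\label{eq:sup}
\nu_R(\mathfrak X_R\cap\Sigma)\le|\Lambda|\sup_{\zeta\in\TT^2}\bar\nu_R(Z_\zeta).
\end{equation}

Each $Z_\zeta$ has $\mu_\pl$-measure zero. Indeed, if $\theta\in\widehat A_c\times\widehat A_c$ represents a point of $Z_\zeta$, then $\sigma$ must be real. So for some $\omega,\omega'\in\Lambda$ the point $(\theta_p(\omega),\theta_q(\omega'))$ lies on the arc
\[
\{(\zeta_p\,p^{-i\sigma},\ \zeta_q\,q^{-i\sigma}):-C'\le\sigma\le C'\},
\]
which is a null set in $\TT^2$. As $\omega,\omega'\neq0$, the map $\theta\mapsto(\theta_p(\omega),\theta_q(\omega'))$ is a surjective homomorphism of compact tori, and the preimage of the arc is a null set too.

Finally, the supremum in \eqref{eq:sup} tends to $0$. By compactness of $\TT^2$ it is enough to show that $\bar\nu_{R_k}(Z_{\zeta_k})\to0$ whenever $R_k\to\infty$ and $\zeta_k\to\zeta$. The set $Z=\{(\zeta',\theta):\theta\in Z_{\zeta'}\}$ is closed in $\TT^2\times\Theta$, since $\sigma$ ranges over a compact set. By Lemma \ref{lem:hecke}, $\delta_{\zeta_k}\otimes\bar\nu_{R_k}\to m_0\,\delta_\zeta\otimes\mu_\pl$ weakly. Evaluating on the closed set $Z$ gives
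\[
\limsup_{k\to\infty}\bar\nu_{R_k}(Z_{\zeta_k})\le m_0\,\mu_\pl(Z_\zeta)=0 .
\]
Since $\epsilon$ in \eqref{eq:defect} was arbitrary, the lemma follows.
\end{proof}

\section{Main Theorem}

We can now prove \eqref{eq:weyl}, which we restate with $T=R^2$.

\begin{theorem*}
For $\bG$, $\Gamma$ and $\tau$ as in the theorem of the introduction,
\[
\lim_{R\to\infty}R^{-d}N^\Gamma_\cusp(R^2,\tau)=c_d\,d_\tau\vol(\Gamma\backslash X).
\]
\end{theorem*}

\begin{proof}
Let $Q_1f=\frac1n\sum_{\gamma\in\Gamma/\Gamma'}\gamma\cdot f$ be the orthogonal projection of $\cL$ onto the $\Gamma$-invariant sections, and let $Q_2=1-Q_1$. Rational translations preserve cuspidality and commute with $\Delta_\tau$. So $Q_1$ commutes with $\Pi_R$, and
\[
\rank Q_1\Pi_R=N^\Gamma_\cusp(R^2,\tau),\qquad\rank Q_1\Pi_R+\rank Q_2\Pi_R=\rank\Pi_R .
\]
Put $\kappa_1=1/n$ and $\kappa_2=1-1/n$. If $\varphi$ is small and $v=v(\varphi,\lambda,b)$, then $\langle Q_1v,v\rangle=\|v\|^2/n$, so $\|Q_jv\|^2=\kappa_j\|v\|^2$ for $j=1,2$.

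Since $\bG$ is split and adjoint, $\Gamma$ acts faithfully on $X$, and hence freely on an open set of full measure. In particular $\vol(Y)=n\vol(\Gamma\backslash X)$. Let $\epsilon>0$. Choose finitely many disjoint balls in $Y$, of total volume greater than $\vol(Y)-\epsilon$, each of which lifts to a ball in $X$ with pairwise disjoint $\Gamma$-translates. On each lift multiply the $d_\tau$ members of an orthonormal frame by a smooth cutoff with values in $[0,1]$, equal to $1$ on most of the ball. This gives finitely many small sections $\varphi_i$ with
\[
\sum_i\|\varphi_i\|^2\ge d_\tau(\vol(Y)-\epsilon),\qquad\sum_i\int_X|\langle f,\varphi_i\rangle_{V_\tau}|^2\,dx\le\|f\|^2\quad(f\in\cL).
\]
For smooth $f\in\cL$, apply \eqref{eq:helgason} to the scalar functions $\langle f,\varphi_i\rangle_{V_\tau}$. We obtain the Bessel inequality
\[
\sum_i\int_{\af_+^*}\int_K|\langle f,v(\varphi_i,\lambda,b)\rangle|^2\,db\,\beta(\lambda)\,d\lambda\le\|f\|^2 .
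\]
Sum it over an orthonormal basis of the range of $Q_j\Pi_R$, and keep only $\lambda=R\eta$ with $|\eta|<1$:
\[
R^{-d}\rank Q_j\Pi_R\ge\sum_i\int_{\eta\in\af_+^*,\,|\eta|<1}\int_K\|Q_j\Pi_R\,v(\varphi_i,R\eta,b)\|^2\,db\;R^{r-d}\beta(R\eta)\,d\eta .
\]
By Lemma \ref{lem:approx}, the squared norm tends to $\kappa_j\|e_{0,b}\,\varphi_i\|^2$ for almost every $(\eta,b)$. It is uniformly bounded, and so is $R^{r-d}\beta(R\eta)$ by \eqref{eq:beta}. By dominated convergence we may replace the squared norm by its limit, at the cost of an error $o(1)$. Then \eqref{eq:poisson} and \eqref{eq:beta} show that the right hand side tends to $\kappa_jc_d\sum_i\|\varphi_i\|^2$. Letting $\epsilon\to0$, we get
\[
\liminf_{R\to\infty}R^{-d}\rank Q_j\Pi_R\ge\kappa_j\,c_d\,d_\tau\vol(Y)\qquad(j=1,2).
\]
These two lower bounds add up to the upper bound \eqref{eq:donnelly}. So both limits exist and equal the lower bounds. The case $j=1$ is the theorem.
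\end{proof}

\noindent\textbf{Remark.} The $S$-arithmetic form of the theorem in \cite[\S9]{Ma} follows at once. Let $S$ be a finite set of places containing $\infty$, let $\Gamma_S\subset\bG(\Z[S^{-1}])$ be a congruence subgroup, and let $K'\subset\bG(\Q_{S\setminus\{\infty\}})$ be a compact open subgroup. Then $\Gamma_S\backslash\bG(\Q_S)/K'$ is a finite disjoint union of congruence quotients $\Gamma_i\backslash\bG(\R)$, and a section is cuspidal if and only if it is so on each of them. One adds the formulas \eqref{eq:weyl} for the $\Gamma_i$.

\end{document}
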